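\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Stable Ricci-flat Collapsing Limits with Full Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-dimensional collapsing limits of K3 surfaces are special Kähler, and in dimension four the Ricci-flat equation alone forces the semi-flat limit to be Kähler. We show that this fails from dimension five on. We construct an explicit Ricci-flat $T^3$-fibration over $\PP$ which has holonomy $SO(5)$, is linearly stable, and has only three singular fibers, all of Kodaira type. Filling them with gravitational instantons gives approximately Ricci-flat metrics on a closed simply connected $5$-manifold. We also give an example with holonomy $SO(6)$ and unipotent monodromy, and we extend the integrality theorem for special Kähler limits to fibers of any rank. We do not obtain an exact Ricci-flat metric on a closed manifold.
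\end{abstract}

\section{Introduction}

All known closed simply connected Ricci-flat manifolds have special holonomy. Whether this is necessary is an old question \cite{Besse}. It is open even for \emph{stable} metrics \cite{DWW,Ach}, meaning those for which
\[
\mathcal Q(k):=\int |\nabla k|^2-2\langle \mathring R k,k\rangle\ \ge 0
\]
for all compactly supported symmetric $2$-tensors $k$. A natural place to look for new examples is near a singular limit. Brendle--Kapouleas \cite{BK} studied such a construction near a flat orbifold and found an obstruction. Here we look near a collapsed limit.

For K3 surfaces the two-dimensional limits are understood. Gross--Wilson \cite{GW} and Chen--Viaclovsky--Zhang \cite{CVZ} obtained collapsing metrics by filling the singular fibers of the semi-flat metric of \cite{GSVY}. Sun--Zhang \cite{SZ} proved that every such limit is a singular special Kähler sphere. Ouyang \cite{Ou} proved that its monodromy is integral and that it comes from a Jacobian elliptic K3 surface. Lott \cite{Lott20} showed, under mild hypotheses, that in dimension four the limit geometry is semi-flat Kähler even if no holonomy assumption is made.

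\begin{question}\label{q}
Suppose that a non-flat semi-flat Ricci-flat metric closes up over $\PP$, with singular fibers that can be filled by gravitational instantons. Must it have special holonomy? Must it, if it is also stable?
\end{question}

The condition on the fibers is essential. If arbitrary cone angles are allowed, examples are easy to write down. An instanton fixes the cone angle in terms of the monodromy, and the Gauss--Bonnet formula then becomes an exact numerical constraint.

For $\beta=\frac13$ let $E$ be a hexagonal torus, and for $\beta=\frac14,\frac34$ a square torus. Put
\[
\mathcal C_\beta=\{(z,\eta): z\ne0,\ 0\le\arg z\le 2\pi\beta,\ \eta\in E\}\big/\,(z,\eta)\sim(e^{2\pi i\beta}z,e^{-2\pi i\beta}\eta).
\]
These flat manifolds model the semi-flat K3 metric near fibers of Kodaira type $IV^*$, $III^*$ and $III$, respectively. They also model the ends of ALG gravitational instantons. Our main result answers both parts of Question~\ref{q} in the negative.

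\begin{thm}\label{main}
There is a $T^3$-bundle $X\to\PP\setminus\{0,1,\infty\}$ with explicit Ricci-flat metrics $g_\eps=h+\eps^2G$ of finite diameter, $\eps>0$, such that:
\begin{enumerate}
\item the holonomy of $g_\eps$ is $SO(5)$;
\item over $\infty,0,1$ the metric is asymptotic to $\mathcal C_\beta\times S^1$, with $\beta=\frac13,\frac14,\frac34$;
\item $g_\eps$ is stable for all small $\eps$.
\end{enumerate}
\end{thm}

By Lott's theorem, five is the lowest possible dimension. In Section~\ref{fill} we fill the three fibers.

\begin{thm}\label{smooth}
There are a closed simply connected $5$-manifold $M$, a number $\kappa>0$, and smooth metrics $\hat g_\eps$ on $M$ converging to $(\PP,h)$ in the Gromov--Hausdorff sense, with the following properties.
\begin{enumerate}
\item Outside three discs of radius about $2\sqrt\eps$ in the base, $\hat g_\eps=g_\eps$.
\item $\hat g_\eps$ is Ricci-flat outside a set of relative volume $O(\eps)$, and
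\[
\frac1{\operatorname{Vol}(M,\hat g_\eps)}\int_M|\Ric(\hat g_\eps)|=O(\eps^\kappa).
\]
\end{enumerate}
The manifold $M$ has no Ricci-flat metric with special holonomy.
\end{thm}

These examples come from Hodge theory. Special Kähler geometry is the weight one case of a construction that works in any weight, and the next theorem says when that construction closes up without cone points.

\begin{thm}\label{hodge}
Let $V$ be a polarized integral variation of Hodge structure on $\PP\setminus S$, with $S$ finite and unipotent local monodromy. Let $G$ be its Hodge metric and $\bar F^p$ the canonical extensions of its Hodge filtration. There is a conformal metric $h$ without cone points such that $h+G$ is Ricci-flat if and only if
\[
\sum_p\deg \bar F^p=2 .
\]
In that case $h$ is unique up to scale, and the Higgs field has at most two non-zero components. There is an example of weight two and rank four, with twelve singular fibers, whose holonomy is $SO(6)$.
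\end{thm}

In weight one and rank two this is the condition that a semistable Jacobian elliptic surface be a K3 surface. Although special holonomy is lost in higher rank, the integrality theorem of \cite{Ou} survives. The terms below are defined in Section~\ref{sf}.

\begin{thm}\label{integral}
Let $(h,V,G)$ be a semi-flat structure of rank $k$ and finite total curvature on the complement of finitely many points in a compact Riemann surface. If its monodromy is a limit of conjugates of representations into $GL_k(\Z)$, then it preserves a lattice.
\end{thm}

The hypothesis on the monodromy holds whenever the structure is a limit of $T^k$-fibrations with bounded curvature away from the punctures.

These results fall short of the holonomy problem itself. The metrics in Theorem~\ref{main} are exact but singular, and those in Theorem~\ref{smooth} are smooth but approximate. We do not claim that $\hat g_\eps$ can be perturbed to a Ricci-flat metric, and there may well be obstructions of higher order in $\eps$. What we prove is that neither the limiting equations, nor the matching with instantons, nor stability of the limit forces special holonomy.

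The reduced equations and their interpretation through harmonic maps are taken from Lott \cite{Lott07,Lott20}. In the physics literature, $T^3$-fibrations over a surface are studied in \cite{AHLM}. Our six-dimensional example resembles the two-modulus backgrounds of \cite{HMW}, which are supersymmetric but are not Riemannian manifolds.

\section{Semi-flat Structures}\label{sf}

\subsection{The Reduced Equations}

Let $V$ be a flat real vector bundle of rank $k$ over a surface $\Sigma$, with monodromy of determinant $\pm1$. A metric on its total space that is invariant under local translations has the form
\[
g=h+G(dx+A,dx+A).
\]
Write $B=\frac12G^{-1}dG$ and $f=\frac12\log\det G$, and let $F=dA$. In an $h$-orthonormal frame $e_1,e_2$, the endomorphisms $B_\alpha=B(e_\alpha)$ are $G$-symmetric. We put $|B|^2=\sum_\alpha\tr B_\alpha^2$. By \cite[(2.4)]{Lott20}, the scalar curvature is
\begin{equation}\label{scal}
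R_g=R_h-2\Delta f-|\nabla f|^2-|B|^2-\tfrac14|F|^2 .
\end{equation}

Suppose that $f$ is constant and $A=0$. Then $G$ is an equivariant map to $\mathcal P=SL_k(\R)/SO(k)$, on which we use the metric $\tr B^2$. By \cite[(2.3)]{Lott20}, $g$ is Ricci-flat if and only if
\begin{equation}\label{red}
G\text{ is harmonic},\qquad \tr(B_\alpha B_\beta)=K_h\,\delta_{\alpha\beta},
\end{equation}
where $K_h$ is the Gauss curvature.

\begin{defi}
A \emph{semi-flat structure} is a triple $(h,V,G)$ with $\det G$ constant that satisfies \eqref{red}. Its total curvature is $\int K_h\,dA=\frac12\int|B|^2dA$. It has \emph{no cone point} at a puncture $t=0$ if $\log(h/|dt|^2)=o(\log|t|)$.
\end{defi}

An invariant lattice $L\subset V$ gives a torus bundle $V/L$ with Ricci-flat metrics $h+\eps^2G$. These are locally isometric to one another.

\subsection{Monodromy Representations}

The proof of integrality in \cite{Ou} uses the signs of the local monodromies in $SL_2(\R)$. We use instead the reductivity argument of Corlette \cite{Cor}.

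\begin{proof}[Proof of Theorem~\ref{integral}]
Let $W\subset V$ be a flat subbundle and $\pi$ the orthogonal projection onto it. In a flat frame of $W$, put $\varphi=\frac12\log\det(G|_W)$. The form $d\varphi=\tr(\pi B\pi)$ is globally defined and lies in $L^2$. Along a geodesic $G(e^{2sB}\cdot,\cdot)$ of $\mathcal P$ we have $\varphi''=2|(1-\pi)B\pi|^2$ at $s=0$. Since $G$ is harmonic,
\[
\Delta\varphi=2\sum_\alpha|(1-\pi)B_\alpha\pi|^2 .
\]
Choose logarithmic cutoffs $\chi_j\to1$ at the punctures, with $\|d\chi_j\|_{L^2}\to0$. Then $\int\chi_j\Delta\varphi\to0$, so $B$ preserves $W$. If $D$ is the flat connection, then $D+B$ is a metric connection. It preserves $W$, hence $W^\perp$, and therefore $D$ preserves $W^\perp$. So the monodromy $\rho$ is semisimple.

Let $\rho_i$ be the approximating integral representations. For each loop $\gamma$, the integers $\tr\rho_i(\gamma)$ converge to $\tr\rho(\gamma)$, so they equal it for large $i$. A $k$-dimensional character of a finitely generated group is determined by a fixed finite set of its values \cite{Pro}. Hence $\rho_i$ and $\rho$ have the same character for large $i$.

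The semisimplification of $\rho_i$ over $\mathbb Q$ preserves a lattice, namely the sum of the graded pieces of $\Z^k$. It remains semisimple over $\R$ and has the character of $\rho$, so it is isomorphic to $\rho$.
\end{proof}

\subsection{Relation with Variations of Hodge Structure}

Let $V$ be a polarized real variation of Hodge structure on a Riemann surface, with Hodge metric $G$. Its Higgs field is $\theta=\sum\theta_p$, where $\theta_p$ maps $F^p/F^{p+1}$ to $F^{p-1}/F^p$. We use the following standard facts \cite{Gri,Sim}. The metric $G$ is harmonic, $\det G$ is constant, and $B=-(\theta+\theta^*)$. A local holomorphic frame $\sigma_p$ of $\det F^p$ satisfies
\begin{equation}\label{grif}
\partial_t\partial_{\bar t}\log\|\sigma_p\|^2=-|\theta_p(\partial_t)|^2 .
\end{equation}
Put $\mathcal L=\bigotimes_p\det F^p$, the product being over those $p$ with $0\neq F^p\neq V_{\mathbb C}$.

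\begin{lem}\label{formula}
A conformal metric $h$ makes $(h,V,G)$ semi-flat if and only if locally $h=\|\sigma\|^2|dt|^2$ for a holomorphic frame $\sigma$ of $\mathcal L$.
\end{lem}

\begin{proof}
The Higgs field is nilpotent, so $\tr\theta^2=0$ and $\tr(B\otimes B)=2|\theta(\partial_t)|^2|dt|^2$. For $h=e^u|dt|^2$ we have $K_hh=-2u_{t\bar t}|dt|^2$. By \eqref{grif}, equation \eqref{red} says exactly that $u-\log\|\sigma\|^2$ is harmonic.
\end{proof}

In weight one and rank two this is the special Kähler formula $h=\operatorname{Im}\tau\,|dz|^2$. In weight two, $\det F^1\cong\det F^2$ isometrically, so $\mathcal L=(\det F^2)^{2}$.

\begin{proof}[Proof of Theorem~\ref{hodge}, except for the example]
By Schmid's norm estimates \cite{Sch}, a frame $\sigma_p$ of $\det\bar F^p$ near a puncture satisfies $\log\|\sigma_p\|=O(\log|\log|t||)$. In particular, $\deg \bar F^p$ is the integral of the non-negative curvature form given by \eqref{grif}.

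If $\deg\bar{\mathcal L}=2$, choose an isomorphism $T\PP\cong\bar{\mathcal L}$ and pull back the Hodge metric. By Lemma~\ref{formula}, this gives $h$.

Conversely, a metric $h$ as in the theorem induces a flat metric on $T\PP\otimes\bar{\mathcal L}^{-1}$ away from $S$. Its local weights are harmonic and $o(\log|t|)$, so they extend over $S$. The bundle therefore has degree zero. The same removable singularity argument shows that two such metrics $h$ have constant ratio.

Finally, each $\deg\bar F^p$ is a non-negative integer, and it is positive if $\theta_p\ne0$. So at most two $\theta_p$ are non-zero.
\end{proof}

\section{Structures of Weight Two}

Let $Q$ be a symmetric form of signature $(2,m)$ on $\R^k$, and let $\mathcal D$ be a component of the space of oriented positive $2$-planes. The map
\[
P\mapsto G_P=Q|_P\oplus(-Q)|_{P^\perp}
\]
embeds $\mathcal D$ in $\mathcal P$ as a complete totally geodesic submanifold. The induced metric is Kähler. The complex structure on $T_P\mathcal D=\operatorname{Hom}(P,P^\perp)$ is precomposition with the rotation of $P$ by a right angle.

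\begin{defi}
A semi-flat structure is \emph{of K3 type} if its monodromy preserves $Q$ and $\mathcal D$, and $G$ is given by an equivariant holomorphic map $\tau$ to $\mathcal D$.
\end{defi}

Equivalently, $G$ is the Hodge metric of a variation with Hodge numbers $(1,m,1)$.

\subsection{Holonomy}

At a point of the base, $B_1$ and $B_2$ exchange $P$ and $P^\perp$. By the singular value decomposition and the holomorphicity of $\tau$, there is an orthonormal basis $p_1,p_2$ of $P$ such that
\begin{equation}\label{svd}
B_1p_1=a q_1,\qquad B_1p_2=b q_2,\qquad B_2p_1=b q_2,\qquad B_2p_2=-a q_1 .
\end{equation}
Here $a\ge b\ge0$, and $q_1,q_2\in P^\perp$ are $G$-orthonormal. If $m=1$, then $b=0$ and $q_2$ is absent.

\begin{prop}\label{hol}
Suppose that at some point either $m=1$ and $a>0$, or $m=2$ and $a>b>0$. Then the restricted holonomy of $h+G$ is $SO(m+4)$.
\end{prop}

\begin{proof}
We work on the universal cover, where each flat section $v$ is a complete Killing field. The covariant derivative of a Killing field normalizes the holonomy algebra \cite{Kos}. Indeed, the differential of its flow, followed by parallel transport back along the orbit, normalizes the holonomy group. In our case
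\[
\nabla v=e_1\wedge B_1v+e_2\wedge B_2v .
\]
Let $\mathfrak n$ be the Lie algebra generated by these elements. Taking $v=p_1,p_2,q_1$ in \eqref{svd}, we see that $\mathfrak n$ contains
\[
A_1=a\,e_1\wedge q_1+b\,e_2\wedge q_2,\qquad A_2=b\,e_1\wedge q_2-a\,e_2\wedge q_1,\qquad C=e_1\wedge p_1-e_2\wedge p_2 .
\]

\textbf{Case 1:} $m=1$. Then $e_1\wedge q_1$ and $e_2\wedge q_1$ lie in $\mathfrak n$.

\textbf{Case 2:} $m=2$. Split $\mathfrak{so}(4)$, acting on $\langle e_1,q_1,e_2,q_2\rangle$, into its two ideals. With $s=\frac{a+b}2$ and $d=\frac{a-b}2$, we have $A_j=sX_j+dY_j$, where
\[
X_1=e_1\wedge q_1+e_2\wedge q_2,\qquad X_2=e_1\wedge q_2-e_2\wedge q_1
\]
are self-dual, and
\[
Y_1=e_1\wedge q_1-e_2\wedge q_2,\qquad Y_2=-e_1\wedge q_2-e_2\wedge q_1
\]
are anti-self-dual. Each pair is orthogonal, and all four have the same length. So $[[A_1,A_2],A_1]$ is a non-zero multiple of $s^3X_2+d^3Y_2$. Since $s>d>0$, both $X_2$ and $Y_2$ lie in $\mathfrak n$. In the same way $X_1$ and $Y_1$ do. Hence $\mathfrak n$ contains $e_1\wedge q_1$, $e_2\wedge q_1$ and $q_1\wedge q_2$.

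In both cases, the brackets of $C$ with $e_1\wedge q_1$ and $e_2\wedge q_1$ are $\pm q_1\wedge p_1$ and $\pm q_1\wedge p_2$. Thus $\mathfrak n$ contains $q_1\wedge x$ for every $x$, and so $\mathfrak n=\mathfrak{so}(m+4)$. The holonomy algebra is therefore an ideal of this simple Lie algebra. It is non-zero, because the horizontal leaves are totally geodesic and have curvature $K_h=2(a^2+b^2)>0$.
\end{proof}

\subsection{Positive Energy}

For metrics with a parallel spinor, stability follows from a Weitzenböck formula \cite{DWW}. Here we replace the spinor by the Kähler form of $\mathcal D$, used as a calibration in the manner of Toledo \cite{Tol}.

\begin{prop}\label{energy}
Let $g=h+G$ be of K3 type on a torus bundle $V/L$. Let $\Omega$ be a compact subsurface of the base, and let $g'$ be a translation-invariant metric such that $g'-g$ is supported over the interior of $\Omega$. Put $f=\frac12\log(\det G'/\det G)$. Then
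\[
\int_\Omega\big(R_{g'}+|\nabla f|^2\big)\,dA_{h'}\le0 .
\]
In particular, $R_{g'}\ge0$ implies $R_{g'}=0$.
\end{prop}

\begin{proof}
Let $\Phi$ be the equivariant map to $\mathcal P$ obtained by normalizing the determinant of $G'$. Then $|B'|^2\ge|d\Phi|^2$. Let $\Pi\colon\mathcal P\to\mathcal D$ be the nearest point projection. It is smooth, equivariant and $1$-Lipschitz, because $\mathcal P$ is a Hadamard manifold and $\mathcal D$ is totally geodesic. If $\omega$ is the Kähler form of $\mathcal D$, Wirtinger's inequality gives
\[
\int_\Omega|B'|^2dA_{h'}\ \ge\ 2\int_\Omega(\Pi\Phi)^*\omega\ =\ 2\int_\Omega\tau^*\omega\ =\ \int_\Omega|B|^2dA_h\ =\ \int_\Omega R_h\,dA_h .
\]
The first equality is Stokes' theorem for the geodesic homotopy from $\Pi\Phi$ to $\tau$, which is equivariant and constant near $\partial\Omega$. The second holds because $\tau$ is holomorphic, and the third is \eqref{red}.

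By Gauss--Bonnet, $\int_\Omega R_{h'}dA_{h'}=\int_\Omega R_hdA_h$. Also $\int_\Omega\Delta f\,dA_{h'}=0$. Integrating \eqref{scal} now proves the inequality.
\end{proof}

\begin{prop}\label{invstable}
In the same setting, $\mathcal Q(k)\ge0$ for every compactly supported translation-invariant $k$.
\end{prop}

\begin{proof}
Consider Perelman's functional $\mathcal F(g,\phi)=\int(R+|\nabla\phi|^2)e^{-\phi}$. Its first variation in the direction $(k,\dot\phi)$ is \cite[\S1.1]{Per}
\[
\int e^{-\phi}\Big(-\langle k,\Ric+\nabla^2\phi\rangle+\psi\,(2\Delta\phi-|\nabla\phi|^2+R)\Big),\qquad \psi=\tfrac12\tr k-\dot\phi .
\]
So $(g,0)$ is a critical point. At this point, with $\Delta_L=\Delta+2\mathring R$,
\[
(\Ric+\nabla^2\phi)^{\cdot}=-\tfrac12\Delta_Lk+\operatorname{sym}\nabla\dv k-\nabla^2\psi,\qquad (2\Delta\phi+R)^{\cdot}=\dv\dv k-2\Delta\psi .
\]
Integrating by parts, the second variation is
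\[
\ddot{\mathcal F}=-\tfrac12\mathcal Q(k)+\int|\dv k-\nabla\psi|^2+|\nabla\psi|^2\ \ge\ -\tfrac12\mathcal Q(k).
\]
Apply this to $g_s=g+sk$ and $\phi_s=\frac12\log(\det G_s/\det G)$. Then $\mathcal F(g_s,\phi_s)$ is the volume of a fiber of $g$ times the integral in Proposition~\ref{energy}. It is non-positive and vanishes at $s=0$. Hence $\ddot{\mathcal F}\le0$, and $\mathcal Q(k)\ge0$.
\end{proof}

\section{The Examples}

\subsection{Dimension Five}

Let $L=\Z\alpha_1\oplus\Z\alpha_2\oplus\Z\alpha_3$, with Gram matrix
\[
Q=\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&1\end{pmatrix}.
\]
Its leading minors are $2,3,-3$, so it has signature $(2,1)$ and $\mathcal D$ is the hyperbolic plane. The reflections $s_i$ in the $\alpha_i$ preserve $L$. Their mirrors bound a triangle with angles $\frac\pi3,\frac\pi4,\frac\pi4$. The products $s_is_j$ therefore generate a cocompact triangle group $\Gamma\subset SL(L)$ of type $(3,4,4)$.

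Identify $\Gamma\backslash\mathcal D$ with $\PP$, using a coordinate $t$ that places the elliptic points as in Table~\ref{tab}. Let $\mathcal D^\circ$ be the complement of the elliptic points, and set
\[
X=\Gamma\backslash\big(\mathcal D^\circ\times L_\R/L\big).
\]
We give the fiber over $P$ the metric $G=G_P$.

\begin{table}[h]
\centering
\caption{Singular Fibers}\label{tab}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Point&Monodromy&Order $l$&Rotated lattice $L'$&$\beta$&Type\\\hline
$\infty$&$s_1s_2$&3&$\langle\alpha_1,\alpha_2\rangle$&$1/3$&$IV^*$\\
$0$&$s_1s_3$&4&$\langle\alpha_1,\alpha_3\rangle$&$1/4$&$III^*$\\
$1$&$s_2s_3$&4&$\langle\alpha_2,\alpha_3\rangle$&$3/4$&$III$\\\hline
\end{tabular}
\end{table}

In each row there is an orthogonal splitting $L=L'\oplus\Z n$, with $n$ fixed by the monodromy. In the first row, take $n=\alpha_1+\alpha_2+\alpha_3$. In the other two rows, $L'$ is unimodular.

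Write the hyperbolic metric of curvature $-1$ on $\Gamma\backslash\mathcal D$ as $\lambda|dt|^2$, and define
\begin{equation}\label{h5}
h=\lambda^{-2}\,|t|^{-9/2}\,|t-1|^{-7/2}\,|dt|^2,\qquad g_\eps=h+\eps^2G .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{The equation.} The map $G$ is totally geodesic, hence harmonic. A unit hyperbolic tangent vector gives an endomorphism $B$ with eigenvalues $1,0,-1$. So $\tr(B\otimes B)=2\lambda|dt|^2$. The hyperbolic metric satisfies $4(\log\lambda)_{t\bar t}=2\lambda$, and hence $K_hh=2\lambda|dt|^2$. Thus \eqref{red} holds, and $g_\eps$ is Ricci-flat and of K3 type. Since $X$ is orientable, Proposition~\ref{hol} gives (1).

\medskip
\textbf{The singular fibers.} Let $\zeta$ be the Poincaré disc coordinate centered at an elliptic point of order $l$. Then $t$ is a function of $\zeta^l$, and \eqref{h5} becomes
\[
h=\tfrac1{16}(1-|\zeta|^2)^4\,|t|^{-9/2}|t-1|^{-7/2}\,|t'(\zeta)|^6\,|d\zeta|^2 .
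\]
At the three points, $t$, $t$ and $t-1$ are comparable to $\zeta^{-3}$, $\zeta^4$ and $\zeta^4$, respectively. The coefficient of $|d\zeta|^2$ therefore vanishes to orders $0$, $0$ and $4$. So
\[
h=(1-|\zeta|^2)^4|dz|^2,\qquad z=\zeta^{l\beta}\,U(\zeta^l),
\]
where $U$ is holomorphic, $U(0)\ne0$, and $\beta$ is as in Table~\ref{tab}. In particular $g_\eps$ has finite diameter.

Let $g^0_\eps=|dz|^2+\eps^2G|_{\zeta=0}$. The splitting $L=L'\oplus\Z n$ is orthogonal for $G|_{\zeta=0}$. The monodromy multiplies $z$ by $e^{2\pi i\beta}$ and rotates $L'$ by $\pm2\pi/l$. Thus $L'$ is hexagonal or square. With a suitable orientation of $L'$, the rotation is by $-2\pi\beta$. Hence $g_\eps^0$ is the flat metric on $\mathcal C_\beta\times S^1$.

Put $r=|z|$. Since $G$ is smooth in $\zeta$ and $l\beta\le3$,
\begin{equation}\label{decay}
|\nabla^j(g_\eps-g^0_\eps)|\le C_j\,r^{1/3-j},
\end{equation}
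uniformly in $\eps$. This proves (2).

\medskip
\textbf{Stability.} Averaging over the fibers is an orthogonal projection which commutes with $\Delta_L$. By Proposition~\ref{invstable}, it suffices to treat tensors $k$ of zero average.

Extend $r$ to a positive function on the punctured base. By \eqref{decay}, $|\Rm|+|B|^2\le Cr^{-5/3}$. In an invariant orthonormal frame, the covariant derivative along a unit vertical vector $v$ is $\partial_v+O(|B|)$. Because $\Gamma$ is cocompact, the first non-zero eigenvalue of every fiber is at least $c\eps^{-2}$.

Let $\varphi$ be the $L^2$ norm of $k$ along the fibers, a function on the base. Horizontal transport preserves the fiber measure, so $|\nabla\varphi|$ is at most the fiberwise $L^2$ norm of the horizontal derivative of $k$. Hence
\[
\mathcal Q(k)\ \ge\ \int_{\PP}|\nabla\varphi|^2+\big(\tfrac c2\eps^{-2}-C'r^{-5/3}\big)\varphi^2\,dA_h .
\]
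The conical surface $(\PP,h)$ is bi-Lipschitz to a smooth sphere, so $W^{1,2}$ embeds compactly in $L^q$ for all $q<\infty$. Moreover $r^{-5/3}\in L^p$ for $p<6/5$. It follows that
\[
C'\int r^{-5/3}\varphi^2\le\int|\nabla\varphi|^2+C''\int\varphi^2 ,
\]
with $C''$ independent of $\eps$. Thus $\mathcal Q(k)\ge0$ for small $\eps$, which proves (3).
\end{proof}

\begin{rmk}
The exponents in \eqref{h5} can be chosen in this way because of an exact identity. The total curvature of $h$ is twice the area of $\Gamma\backslash\mathcal D$, namely $2\pi\cdot\frac13$. The three Kodaira angle defects add up to $2\pi(\frac23+\frac34+\frac14)=2\pi\cdot\frac53$. The sum is $4\pi$.
\end{rmk}

\subsection{Filling the Singular Fibers}\label{fill}

We use the following existence theorem for ALG instantons \cite{Hein,CC}; see also \cite{CVZ}. Take an isotrivial rational elliptic surface whose only singular fibers are $IV,IV^*$ or $III,III^*$. Remove one of the two fibers, leaving a fiber of the type corresponding to $\beta$, and call the result $Z_\beta$. Then $Z_\beta$ has a complete hyperkähler metric $g_\beta$, and its end can be identified with that of $\mathcal C_\beta$ so that
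\begin{equation}\label{alg}
|\nabla^j(g_\beta-g_{\mathcal C_\beta})|=O(r^{-\delta-j})
\end{equation}
for some $\delta>0$. The area of $E$ can be prescribed by scaling. The manifold $Z_\beta$ retracts onto its singular fiber, so it is simply connected.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Put $\varrho=\sqrt\eps$. At each puncture, replace the part of $X$ with $r\le\varrho$ by the corresponding compact part of $Z_\beta\times S^1$. Give this piece the metric $\eps^2(g_\beta+ds^2)$, where the circle has length $|n|_G$ for $ds^2$. On $\varrho\le r\le2\varrho$, interpolate between this metric and $g_\eps$ with a cutoff function of $r/\varrho$. This defines $M$ and $\hat g_\eps$.

By \eqref{decay} and \eqref{alg}, on the three annuli
\[
|\nabla^j(\hat g_\eps-g_\eps^0)|\le C\big(\varrho^{1/3}+(\eps/\varrho)^\delta\big)\varrho^{-j}\le C\eps^\kappa\varrho^{-j},\qquad j\le2,
\]
where $\kappa=\min(\frac16,\frac\delta2)$. So $|\Ric|\le C\eps^\kappa\varrho^{-2}$ there, and $\Ric=0$ elsewhere. The annuli have relative volume $O(\varrho^2)$, which gives the integral bound. The fibers have diameter $O(\eps)$ and the inserted pieces have diameter $O(\varrho)$. Hence $(M,\hat g_\eps)$ converges to $(\PP,h)$.

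The group $\pi_1(X)$ is generated by $L$ and by the lifts of the three meridians to the zero section. Each inserted piece kills its meridian and its lattice $L'$, because these lie in the simply connected factor $Z_\beta$. The three lattices $L'$ generate $L$. So $M$ is simply connected by van Kampen's theorem.

Finally, consider any Ricci-flat metric on $M$. Its de Rham factors are compact and simply connected, hence non-flat, hence of dimension at least four. So the metric is irreducible. It is not symmetric, and Berger's classification \cite{Besse} shows that its holonomy is $SO(5)$.
\end{proof}

\subsection{Dimension Six}

For $i=1,2$, take the family of elliptic curves
\[
y^2=x^3+a_i(t)x+b_i(t),\qquad \deg a_i=2,\quad\deg b_i=3 .
\]
Choose the coefficients generically, so that the two discriminants have degree six and twelve distinct roots in total. Let $S$ be the set of these roots. Let $V_i$ be the first cohomology of the $i$-th family and $G_i$ its Hodge metric, and put $N_i=\|dx/y\|^2$.

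\begin{proof}[Proof of the last assertion of Theorem~\ref{hodge}]
The variation $V=V_1\otimes V_2$ is integral, with Hodge numbers $(1,2,1)$. The bundle $F^2$ is framed by the tensor product of the two forms $dx/y$. By Lemma~\ref{formula},
\[
g=(N_1N_2)^2\,|dt|^2+G_1\otimes G_2
\]
is Ricci-flat and of K3 type.

Near $t=\infty$, substitute $x=tx'$ and $y=t^{3/2}y'$. The resulting families are smooth at $t=\infty$, and $dx/y=t^{-1/2}dx'/y'$. So each $V_i$ has monodromy $-1$ there, and $V$ extends smoothly. Moreover, $(N_1N_2)^2$ is $|t|^{-4}$ times a smooth positive function of $1/t$. Hence $g$ extends smoothly over $\infty$.

At each point of $S$, one family has a node and the other is smooth. The monodromy is a sum of two copies of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The product $N_1N_2$ grows logarithmically, so there is no cone point.

It remains to find the holonomy. Let $\pm\mu_i$ be the eigenvalues of $\frac12G_i^{-1}dG_i(e_1)$. The eigenvalues of $B_1$ on $V$ are $\pm\mu_1\pm\mu_2$. So in \eqref{svd} we have $a=\mu_1+\mu_2$ and $b=|\mu_1-\mu_2|$. Both period maps are non-constant, and $\mu_1/\mu_2\to\infty$ at a node of the first family. Thus $a>b>0$ somewhere. The total space is orientable, and Proposition~\ref{hol} gives holonomy $SO(6)$.
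\end{proof}

By Propositions~\ref{energy} and~\ref{invstable}, this example is also stable under translation-invariant perturbations.

\end{document}
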